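\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\title{A short proof of Erd\H{o}s's conjecture on pancyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on $n$ vertices is \emph{pancyclic} if every integer from $3$ to $n$ is the length of one of its cycles. Settling a 1972 conjecture of Erd\H{o}s, Dragani\'c, Munh\'a Correia and Sudakov showed that a Hamiltonian graph with independence number at most $k$ is pancyclic once it has $(2+o(1))k^2$ vertices, where the constant $2$ is optimal. We give a short, self-contained proof of their theorem, with the explicit bound $2k^2+O(k^{3/2}\log k)$.
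\end{abstract}

\section{Introduction}

A graph is \emph{Hamiltonian} if a single cycle passes through all of its vertices. Much of what is known about this property takes the form of sufficient conditions. Two classical examples are Dirac's condition \cite{Dirac}, that every degree is at least half the number of vertices, and the condition of Chv\'atal and Erd\H{o}s \cite{CE}, that the connectivity $\kappa(G)$ is at least the independence number $\alpha(G)$.

Such conditions tend to force much more than one long cycle. Bondy \cite{BondyMeta} suggested that, apart from simple exceptions, they should make the graph \emph{pancyclic}, meaning that it has a cycle of each length from $3$ to its order. He proved this for Dirac's condition \cite{Bondy}. For the Chv\'atal--Erd\H{o}s condition, the results of \cite{KS,DMSce} led to Letzter's theorem \cite{Letzter} that large graphs with $\kappa(G)>\alpha(G)$ are pancyclic.

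In 1972, Erd\H{o}s \cite{Erdos} took Hamiltonicity itself as the hypothesis, and asked how many vertices force a Hamiltonian graph with $\alpha(G)\le k$ to be pancyclic. He showed that $O(k^4)$ vertices suffice and conjectured that the answer is quadratic in $k$. To see that it cannot be smaller, place $k\ge3$ cliques of order $2k-2$ in a ring, and join consecutive cliques by $k$ pairwise disjoint edges. The result is Hamiltonian and has independence number $k$. A cycle that leaves a clique has to go around the ring, using at least two vertices of every clique, so no cycle has length $2k-1$.

The exponent $4$ was lowered to $3$ by Keevash and Sudakov \cite{KS}, to $7/3$ by Lee and Sudakov \cite{LS}, and to $11/5$ by Dankovics \cite{Dankovics}. Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS} then proved the conjecture, with the asymptotically sharp bound $(2+o(1))k^2$. For the single length $n-1$, Liu, Yang and Zeng \cite{LYZ} recently obtained a bound linear in $k$, using the machinery behind the proof of Chv\'atal's toughness conjecture \cite{CFS}. The purpose of this note is to give a simple proof of the theorem of \cite{DMS}, in the following explicit form.

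\begin{thm}\label{thm:main}
Let $k$ be sufficiently large. If $G$ is a Hamiltonian graph on $n\ge 2k^2+3k^{3/2}\log k$ vertices with $\alpha(G)\le k$, then $G$ is pancyclic.
\end{thm}

As in \cite{DMS}, we look for two vertices that are joined by paths of many consecutive lengths, and also by a separate long path that we shorten step by step. In \cite{DMS} the consecutive lengths are found among a small fraction of the vertices, which are first extracted from the Hamilton cycle and matched back to it. This yields far fewer than $2k$ consecutive lengths, while one shortening step may lose almost $2k$ vertices. The cycle lengths just above $2k$ therefore need a further argument with induced paths and Ramsey's theorem, which is the most technical part of that proof. The lengths up to about $2k$ are taken from two theorems on cycle-complete Ramsey numbers, due to Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} and to Keevash, Long and Skokan \cite{KLS}.

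We make three changes. The main one is Lemma~\ref{lem:connect}: after reserving only $4k$ vertices of a path, we can connect \emph{any} two of its other vertices to its ends. The consecutive lengths can then be sought in almost the whole graph, where we find $2k$ of them, and both the extraction and the Ramsey argument become unnecessary. Second, one tree construction (Proposition~\ref{prop:tree}) supplies these consecutive lengths and all the short cycles, so we need neither of the two theorems on Ramsey numbers. Third, we keep a special case of the shortening result of \cite{DMS}, but prove it with a telescoping sum in place of the Gallai--Milgram theorem. No outside result is used.

Section~\ref{sec:prelim} contains these three ingredients, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from them. We close with a remark and a question in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

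\subsection{Notation and definitions}

Graphs are finite and simple, logarithms are natural, and $k$ is a positive integer. We write $[a,b]$ for the set of integers from $a$ to $b$, and $|H|$ for the number of vertices of a graph $H$. The \emph{length} of a path $P$ is its number of edges, $|P|-1$, and an \emph{$xy$-path} is a path with ends $x$ and $y$. A \emph{chord} of $P$ is an edge of the host graph between two non-consecutive vertices of $P$. For a set $I$ of vertices, $N[I]$ consists of $I$ and all vertices with a neighbor in $I$. When the vertices are linearly ordered, a path is \emph{increasing} or \emph{decreasing} if its sequence of vertices is.

\begin{defn}
An $xy$-path $P$ is \emph{$m$-shortenable} if there is an $xy$-path $P'$ with $V(P')\subseteq V(P)$ and $1\le |P|-|P'|\le m$.
\end{defn}

\subsection{Standard tools}

We need two familiar facts. The first is the easy case of the Gallai--Roy theorem.

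\begin{lem}\label{lem:increasing}
Let $m$ be a positive integer. If the vertices of a graph $H$ are linearly ordered and $|H|>m\,\alpha(H)$, then $H$ has an increasing path of length $m$.
\end{lem}

\begin{proof}
Color each vertex by the length of a longest increasing path ending at it. Every color class is independent, so more than $m$ colors occur.
\end{proof}

The second is a common first step in work on cycle-complete Ramsey numbers; see \cite{EFRS} or \cite[Lemma 2.2]{CZZ}.

\begin{lem}\label{lem:expand}
Let $f>0$. A graph $H$ with $\alpha(H)\le k$ and $|H|>fk$ has a non-empty induced subgraph in which $|N[I]|>f|I|$ for every non-empty independent set $I$.
\end{lem}

\begin{proof}
While the current graph has a non-empty independent set $I$ with $|N[I]|\le f|I|$, delete $N[I]$. The sets $I$ used are disjoint and their union is independent, so at most $fk$ vertices are deleted.
\end{proof}

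\subsection{Finding consecutive path and cycle lengths}

The next proof follows Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} in closing up an increasing path that lies in one level of a tree. The difference is in the choice of tree. Breadth-first search would cost a constant factor, since the neighbors of a level are spread over three levels. We instead keep only a largest independent subset of each level before growing the next, and leave its other vertices free to be used again.

\begin{prop}\label{prop:tree}
Let $r,m$ be positive integers, and let $H$ be a graph with $\alpha(H)\le k$ and $|H|>(mk^{1/r}+r)k$. Then $H$ contains
\begin{enumerate}
\item[\rm(i)] two vertices $x,y$ joined by paths of all lengths in $[d,d+m]$, for some $d\in[1,r]$;
\item[\rm(ii)] cycles of all lengths in $[2r+1,m+2]$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:expand} we may assume that $|N[I]|>(mk^{1/r}+r)|I|$ for every non-empty independent set $I$. Pick a vertex $x$ and put $I_0=\{x\}$. For $i=1,\dots,r$ in turn, let
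\[
L_i=N[I_{i-1}]\setminus(I_0\cup\dots\cup I_{i-1}),
\]
and let $I_i$ be a largest independent subset of $L_i$. Since $|I_r|\le k$, there is a smallest $d\in[1,r]$ with $|I_d|\le k^{1/r}|I_{d-1}|$. Then $1=|I_0|\le\dots\le|I_{d-1}|$, and so
\begin{equation}\label{eq:level}
|L_d|\ \ge\ |N[I_{d-1}]|-r|I_{d-1}|\ >\ mk^{1/r}|I_{d-1}|\ \ge\ m|I_d|\ =\ m\,\alpha(H[L_d]).
\end{equation}

The sets $I_0,\dots,I_{d-1},L_d$ are pairwise disjoint, and each of their vertices other than $x$ has a neighbor in the preceding set. Hence they are the levels of a tree $T\subseteq H$ rooted at $x$. Order $L_d$ as in a depth-first traversal of $T$, so that the vertices of $L_d$ below any given vertex of $T$ form an interval. By \eqref{eq:level} and Lemma~\ref{lem:increasing}, there is an increasing path $y_0y_1\dots y_m$ in $H[L_d]$.

(i) Let $y=y_0$. For $j\in[0,m]$, go from $x$ to $y_j$ in $T$ and continue along $y_jy_{j-1}\dots y_0$. This is an $xy$-path of length $d+j$.

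(ii) Let $w$ be the lowest common ancestor of $y_0,\dots,y_m$, and let $d'\in[1,r]$ be its distance in $T$ from these vertices. For some $i$, the vertices $y_i$ and $y_{i+1}$ lie in different branches below $w$. As the branches meet $L_d$ in intervals, the same is true of $y_a$ and $y_b$ whenever $a\le i<b$. The $y_ay_b$-path in $T$ then has length $2d'$, and together with $y_ay_{a+1}\dots y_b$ it forms a cycle of length $2d'+b-a$. Here $b-a$ can take any value in $[1,m]$, which gives all lengths in $[2d'+1,2d'+m]\supseteq[2r+1,m+2]$.
\end{proof}

\subsection{Connecting through a small set}

Proposition~\ref{prop:tree} gives no control over the position of $x$ and $y$, so we prepare connections for all pairs in advance. The proof is an ordered version of the argument of Duchet and Meyniel \cite{DM} that a connected graph $G$ has a connected dominating set of size less than $2\alpha(G)$. A related bound for $2$-connected dominating sets appears in \cite{LYW}.

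\begin{lem}\label{lem:connect}
Let $R$ be a path in a graph $G$ with $\alpha(G)\le k$. There is a set $D\subseteq V(R)$ with $|D|\le 4k$ such that any two distinct vertices $x,y\in V(R)\setminus D$ can be joined to the two ends of $R$ by two vertex-disjoint paths in $G[D\cup\{x,y\}]$.
\end{lem}

\begin{proof}
Label the vertices of $R$ in order by $1,\dots,p$. Build an independent set $I$ by going through them in this order and adding each vertex that has no neighbor already in $I$. Let
\[
D_1=I\cup\{v-1: v\in I,\ v>1\},
\]
so that $|D_1|\le 2k$. Every vertex $v>1$ has a smaller neighbor in $D_1$: this is $v-1$ if $v\in I$, and a vertex of $I$ otherwise. Thus from any vertex of $R$ there is a decreasing path to $1$, all of whose later vertices lie in $D_1$. By symmetry, there is a set $D_2$ of size at most $2k$ which in the same way provides increasing paths to $p$.

Let $D=D_1\cup D_2$. Given $x<y$, take such a decreasing path from $x$ and such an increasing path from $y$. They lie in $[1,x]$ and $[y,p]$ respectively, so they are disjoint.
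\end{proof}

\subsection{Path shortening}

Part (i) of the next statement is standard. Part (ii) is a special case of \cite[Proposition 2.9]{DMS}, and both the special sequences and the way they are used to reroute the path come from there. What differs is the count in Step 1, which replaces an argument with path covers.

\begin{prop}\label{prop:shorten}
Let $P$ be a path in a graph $G$ with $\alpha(G)\le k$, and let $c$ be a positive integer.
\begin{enumerate}
\item[\rm(i)] If $|P|>2k$, then $P$ is $2k$-shortenable.
\item[\rm(ii)] If $|P|>2k^2/c+2k$, then $P$ is $(4c-3)$-shortenable.
\end{enumerate}
\end{prop}

\begin{proof}
Label the vertices of $P$ in order by $1,\dots,p$. A subset of $V(P)$ that spans no chord has size at most $2k$, since its odd elements are independent and so are its even elements. In (i), the set $[1,2k+1]$ therefore spans a chord, and we use this chord as a shortcut. We prove (ii) in two steps.

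\medskip\noindent\emph{Step 1: finding a long special sequence.}
Call a sequence $v_1<\dots<v_s$ of vertices of $P$ \emph{special} if $v_{i-1}$ is adjacent to $v_i+1$ for all $i\in[2,s]$. Let $h(v)\ge1$ be the largest number of terms in a special sequence ending at $v$, let $s$ be the maximum of $h$, and put $h(0)=1$. If $uv$ is a chord with $u<v$, then $v-1$ can be appended to any special sequence ending at $u$, so $h(v-1)>h(u)$. It follows that none of the sets
\[
X_j=\{v\in[1,p]:\ h(v-1)\le j\le h(v)\},\qquad j\in[1,s],
\]
spans a chord. Each vertex $v$ lies in at least $h(v)-h(v-1)+1$ of these sets, so
\[
2ks\ \ge\ \sum_{j=1}^s|X_j|\ \ge\ \sum_{v=1}^p\bigl(h(v)-h(v-1)+1\bigr)\ =\ p+h(p)-1\ \ge\ p .
\]
As $p>2k^2/c+2k$, we obtain a special sequence $v_1<\dots<v_s$ with $(s-1)c>k$.

\medskip\noindent\emph{Step 2: rerouting.}
We may assume that every chord $uv$ has $|v-u|>2c$, since otherwise it skips at most $2c-1\le 4c-3$ vertices and we are done. In particular, $v_i-v_{i-1}\ge 2c$ for $i\in[2,s]$, and the set
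\[
S_i=\{v_i-1,\ v_i-3,\ \dots,\ v_i-(2c-1)\}
\]
is independent and lies strictly between $v_{i-1}$ and $v_i$. These sets have $(s-1)c>k$ vertices in total, so there is an edge $ab$ with $a\in S_i$ and $b\in S_j$ for some $i<j$.

For $q=i,\dots,j$ we define a path $W_q$ from $v_q$ to $v_q+1$ with vertex set $[v_i,v_q+1]$. The path $W_i$ is a single edge. For $q>i$, the path $W_q$ descends along $P$ from $v_q$ to $v_{q-1}+1$, follows $W_{q-1}$ backwards to $v_{q-1}$, and ends with the chord from $v_{q-1}$ to $v_q+1$.

The vertex $b$ lies on the initial descent of $W_j$. Now go along $P$ from $1$ to $a$, cross to $b$, follow $W_j$ from $b$ to $v_j+1$, and continue along $P$ to $p$. This path omits exactly the vertices in $[a+1,v_i-1]\cup[b+1,v_j]$. Their number is at least $1$ and at most $(2c-2)+(2c-1)=4c-3$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $G$ be as in the theorem, and put $t=\lfloor\sqrt k\rfloor$. Then $k^{1/t}=1+(1+o(1))k^{-1/2}\log k$, so for large $k$ we have
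\begin{equation}\label{eq:room}
\bigl((2k+t)k^{1/t}+t\bigr)k\ =\ 2k^2+(2+o(1))k^{3/2}\log k\ <\ n-4k^{3/2}.
\end{equation}
We divide the cycle lengths into three ranges.

\subsection{Lower range: from $3$ to $2k+t$}

Apply Proposition~\ref{prop:tree}(ii) to $G$ with $(r,m)$ equal to $(1,2)$, $(2,2t)$ and $(t,2k+t)$. The first two choices are allowed because $n>2k^2+2k$, and the third by \eqref{eq:room}. We get cycles of all lengths in $[3,4]$, $[5,2t+2]$ and $[2t+1,2k+t+2]$, respectively.

\subsection{Upper range: from $2k^2+2k$ to $n$}

Given a cycle of length $\ell>2k^2+2k$, remove one edge, apply Proposition~\ref{prop:shorten}(ii) with $c=1$ to the remaining path, and put the edge back. This gives a cycle of length $\ell-1$. Starting from a Hamilton cycle, we obtain every length in the range.

\subsection{Middle range: from $2k+t$ to $2k^2+2k$}

Fix $\ell$ in this range. Delete two edges from a Hamilton cycle so as to leave a path $P$ on $\ell$ vertices and a path $R$ on $n-\ell$ vertices. Let $D$ be the set given by Lemma~\ref{lem:connect} for $R$, and let $H=G[V(R)\setminus D]$, so that $|H|\ge n-\ell-4k$. We first choose an integer $m$ such that
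\begin{enumerate}
\item[(a)] $|H|>(mk^{1/t}+t)k$, and
\item[(b)] every path in $G$ on more than $\ell-t$ vertices is $m$-shortenable.
\end{enumerate}

If $\ell\le 3k^{3/2}$, take $m=2k$. Then $|H|\ge n-4k^{3/2}$, so (a) follows from \eqref{eq:room}. Since $\ell-t\ge 2k$, Proposition~\ref{prop:shorten}(i) gives (b).

If $\ell>3k^{3/2}$, take $m=4t$. Then (a) holds because $|H|\ge 3k^{3/2}\log k-6k$, while its right-hand side is $O(k^{3/2})$. Since $\ell-t>2k^2/t+2k$ for large $k$, Proposition~\ref{prop:shorten}(ii) with $c=t$ gives (b).

By (a) and Proposition~\ref{prop:tree}(i), there are vertices $x,y$ and an integer $d\in[1,t]$ such that $H$ contains $xy$-paths of all lengths in $[d,d+m]$. Lemma~\ref{lem:connect} joins $x$ and $y$ through $D$ to the two ends of $R$ by disjoint paths. Together with $P$ and the two deleted edges, these form an $xy$-path $Q$ of length greater than $\ell$ with no internal vertex in $H$.

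As long as the length of $Q$ exceeds $\ell-d$, use (b) to shorten it by at most $m$. We end with an $xy$-path of length $\ell-d-j$ for some $j\in[0,m]$, still with no internal vertex in $H$. Its union with an $xy$-path of length $d+j$ in $H$ is a cycle of length $\ell$. This completes the proof. \qed

\section{Concluding remarks}\label{sec:remarks}

Taking $m=\ell-2$ in Proposition~\ref{prop:tree}(ii) gives a bound on cycle-complete Ramsey numbers: for every integer $r$ with $1\le r\le(\ell-1)/2$,
\[
R(C_\ell,K_{k+1})\ \le\ \bigl((\ell-2)k^{1/r}+r\bigr)k+1 .
\]
When $k\ge2$ and $\ell/\log k\to\infty$, the choice $r=\lceil\sqrt{\ell\log k}\rceil$ makes this $(1+o(1))\ell k$, whereas the bound of \cite{EFRS} is $(3+o(1))\ell k$. The exact value in this range is known from the much deeper theorem of Keevash, Long and Skokan \cite{KLS}, but the asymptotic value is all that Theorem~\ref{thm:main} requires.

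We have not tried to optimize the error term in Theorem~\ref{thm:main}. Our argument does not decide whether the ring of cliques from the introduction is exactly extremal.

\begin{prob}
For large $k$, is every Hamiltonian graph with independence number at most $k$ and more than $2k^2-2k$ vertices pancyclic?
\end{prob}

\end{document}
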